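\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\begin{document}

\title{\large\bf On the minimal range of random walks\\ with bounded excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We ask how few sites a self-interacting random walk can visit. Let $d\ge2$, and let $(X_k)$ be a
nearest-neighbour walk on $\mathbb Z^d$ with $X_0=0$, adapted to a filtration $({\cal F}_k)$. Put
$$
\xi_k=X_{k+1}-X_k,\qquad b_k={\bf E}(\xi_k\,|\,{\cal F}_k),\qquad
q_k^i={\bf E}(|\xi_k^i|\ |\,{\cal F}_k).\eqno(1.1)
$$
Fix $0<\sigma\le\frac1d$. A step is {\it regular} if $b_k=0$ and $(q_k^1\cdots q_k^d)^{\frac1d}\ge\sigma$,
and {\it excited} otherwise. For $\sigma=\frac1d$ the regular steps are those of the simple random walk.
Fix also $m\in\mathbb N$ and a compact convex set $K\subset\mathbb R^d$ with $0$ in its interior.
The walk has {\it bounded excitation} if it makes at most $m$ excited steps from each site, and
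$$
\sum_{k<n:\ X_k=x}b_k\in K\qquad\mbox{for all}\quad n,\ x.\eqno(1.2)
$$
Subject to these conditions, the law of each step may depend on the whole past. We estimate the size $R_n$
of the range $A_n=\{X_0,\dots,X_{n-1}\}$.

Excited walks were introduced by I. Benjamini and D. Wilson \cite{BW}; see the survey \cite{KZ}.
M. Menshikov, S. Popov, A. Ram\'\i rez and M. Vachkovskaia \cite{MPRV} proved a lower bound
$n^{\frac12+\alpha}$ for the range under a sign condition on the drift. L. Florescu, L. Levine and Y. Peres
\cite{FLP} obtained the bound $cn^{\frac d{d+1}}$ for deterministic rotor walks. Recently A. Bou-Rabee and
Y. Peres \cite{BP} proved a bound of the same order for the once-reinforced walk of B. Davis \cite{D}.
For walks excited towards the origin, proposed by G. Kozma \cite{Ko}, shape theorems were obtained by
T.-M. Nguyen \cite{Ng}, by A. Singh \cite{Si}, and in their joint work with Bou-Rabee and Peres \cite{BNPS}.
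As far as we know, for an arbitrary rule of excitation neither the optimal constant nor the extremal shape
has been determined.

We solve this extremal problem. Set
$$
h(p)=\max_{v\in K}(-v\cdot p),\qquad W=\{p\,|\,h(p)\le1\},\qquad
r_n=\Big(\frac{(d+1)\sigma n}{2|W|}\Big)^{\frac1{d+1}}.\eqno(1.3)
$$
We prove that every walk with bounded excitation satisfies
$$
R_n\ge(1-o(1))\,|W|\,r_n^d\qquad\mbox{almost surely}.
$$
No sign condition, reversibility or Markov property is assumed. When the regular steps are those of the
simple random walk, the constant is attained, and the range of any walk attaining it is asymptotically a
translate of $r_nW$. For example, suppose that a walker may choose its step freely at the first $m$ visits
to each site and otherwise moves at random. Then the smallest range it can achieve is asymptotically
$\big(\frac{(d+1)n}{dm}\big)^{\frac d{d+1}}$, and the only optimal shape is a cube.

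The proof uses a Monge--Amp\`ere barrier of Aleksandrov's type \cite{Al} built on the range. This barrier
depends on the whole trajectory, so the stochastic term in It\^o's formula is not a martingale. Most of the
work goes into showing that this term is nevertheless negligible.

Section 2 contains estimates which are uniform over semiconvex test functions. In Section 3 we prove the key
lemma and the lower bound. Section 4 treats sharpness and the case of equality. In Section 5 we apply the same
estimates to reinforced walks.\medskip

We use the following notation. $|E|$ is the Lebesgue measure of $E$, $\#E$ is its cardinality, and
${\cal B}_t(x)$ is the open ball of radius $t$ centered at $x$. We write $f_+=\max\{f,0\}$.

$D$ denotes differentiation in $\mathbb R^d$. Inequalities for $D^2\varphi$ are understood in the sense of
distributions. The lattice differences are
$$
\nabla_i\varphi(x)=\frac{\varphi(x+e_i)-\varphi(x-e_i)}2,\qquad
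\Delta_i\varphi(x)=\varphi(x+e_i)+\varphi(x-e_i)-2\varphi(x).
$$

For fixed $n$ we write $A=A_n$, $R=R_n$ and
$$
\ell(x)=\sum1,\qquad\ell_i(x)=\sum|\xi_k^i|,\qquad B(x)=\sum b_k,\qquad M(x)=\sum(\xi_k-b_k),
$$
where the sums run over $k<n$ with $X_k=x$. These functions vanish outside $A$. They are extended to sets by
additivity, so that $\ell(A)=n$.

Two large parameters appear throughout:
$$
\rho=n^{\frac1{d+1}},\qquad\lambda=n^\varepsilon,\qquad\mbox{where}\quad
\varepsilon=\frac1{(d+1)(5d^2+10d+10)}.
$$
Thus $\rho=\lambda^{5d^2+10d+10}$ and $n\ge\rho^3$.

The letter $N$ stands for constants depending only on $d$, $\sigma$, $K$, $m$ and other parameters declared
fixed. We always assume that $n$ is large in terms of the same quantities.

\section{Bounded excitation. Basic estimates}

For every $\varphi$ we have $\varphi(x\pm e_i)-\varphi(x)=\pm\nabla_i\varphi(x)+\frac12\Delta_i\varphi(x)$.
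Summation along the path gives the identity
$$
\varphi(X_n)-\varphi(0)=\sum_x{\cal L}\varphi+\sum_xM\cdot\nabla\varphi,\qquad
{\cal L}\varphi:=\frac12\sum_i\ell_i\,\Delta_i\varphi+B\cdot\nabla\varphi.\eqno(2.1)
$$
It holds pathwise, so $\varphi$ may depend on the trajectory.

By a box we mean a product of $d$ intervals, possibly unbounded.\medskip

{\bf Lemma 2.1}. {\it There is an event $\Omega_n$ of probability at least $1-e^{-\lambda}$ on which, for all
boxes $Q$, sites $x$ and indices $i$,}
$$
|M(Q)|\le\lambda\sqrt{\ell(Q)},\qquad
\Big|\ell_i(x)-\sum_{k<n:\ X_k=x}q_k^i\Big|\le\lambda\sqrt{\ell(x)}.\eqno(2.2)
$$
\begin{proof}
Let $\eta_k$ be ${\cal F}_{k+1}$-measurable, with $|\eta_k|\le2$ and ${\bf E}(\eta_k|{\cal F}_k)=0$. Let
$I_k\in\{0,1\}$ be ${\cal F}_k$-measurable. By Hoeffding's lemma,
$\exp(t\sum I_k\eta_k-2t^2\sum I_k)$ is a supermartingale. On the event $\sum_{k<n}I_k=j$ we take
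$t=\pm s/(4\sqrt j)$. Summing over $1\le j\le n$ we get
$$
{\bf P}\bigg(\Big|\sum_{k<n}I_k\eta_k\Big|>s\Big(\sum_{k<n}I_k\Big)^{\frac12}\bigg)\le2ne^{-s^2/8}.\eqno(2.3)
$$
Apply this with $s=\lambda/\sqrt d$, with $I_k$ the indicator of $\{X_k\in Q\}$, and with
$\eta_k=\xi_k^i-b_k^i$ or $\eta_k=|\xi_k^i|-q_k^i$. Boxes have at most $Nn^{2d}$ different intersections with
$[-n,n]^d\cap\mathbb Z^d$, so a union bound completes the proof.
\end{proof}

From here up to and including Corollary 3.1 the argument is deterministic and does not use (1.2). We fix $N_0$
and a trajectory such that
$$
\Omega_n\ \mbox{occurs};\qquad R\le N_0\rho^d;\qquad
\mbox{at most $\lambda^3$ excited steps start at any site}.\eqno(2.4)
$$
Only the steps with $k<n$ are counted. In particular, $\rho R\le N_0n$ and $|B(x)|\le\lambda^3$.\medskip

{\bf Lemma 2.2}. {\it For all $x$ and $i$,}
$$
\ell(x)\le N\ell_i(x)+N\lambda^3,\qquad
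\Big(\prod_i\ell_i(x)\Big)^{\frac1d}\ge\Big(\sigma-\frac N\lambda\Big)\ell(x)-\lambda^4.\eqno(2.5)
$$
\begin{proof}
Let $s_i$ be the sum of $q_k^i$ over the regular steps from $x$. For these steps $q_k^i\ge\sigma^d$, hence
$s_i\ge\sigma^d(\ell-\lambda^3)$. By (2.2), $\ell_i\ge s_i-\lambda\sqrt\ell$, and Young's inequality gives the
first estimate.

The second one is trivial for $\ell\le\lambda^4$. For $\ell>\lambda^4$ we have
$\ell_i\ge s_i-\ell/\lambda\ge(1-N/\lambda)s_i$. Since the geometric mean is superadditive,
$(\prod s_i)^{\frac1d}\ge\sigma(\ell-\lambda^3)$, and the estimate follows.
\end{proof}

{\bf Lemma 2.3}. {\it Let $E\subset\mathbb Z^d$ be finite and nonempty, and define $r_E$ by $|r_EW|=\#E$.
There exist a convex function $\Phi_E$ on $\mathbb R^d$, with all subgradients in $r_EW$, and a partition of
$r_EW$, up to a null set, into convex cells $C_x$, $x\in E$, of volume one, such that
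$C_x\subset\partial\Phi_E(x)$. Moreover,
$$
|p_i-\nabla_i\Phi_E(x)|\le\tfrac12\Delta_i\Phi_E(x)\quad\mbox{for}\quad x\in\mathbb Z^d,\
p\in\partial\Phi_E(x),\eqno(2.6)
$$
and $\prod_i\Delta_i\Phi_E\ge1$ on $E$.}
\begin{proof}
For $c\in\mathbb R^E$ put
$$
\Psi(p)=\max_{x\in E}(p\cdot x-c_x),\qquad C_x=\{p\in r_EW\,|\,\Psi(p)=p\cdot x-c_x\}.\eqno(2.7)
$$
The function $c\mapsto\int_{r_EW}\Psi\,dp+\sum_xc_x$ does not change when a constant is added to all $c_x$,
and it is coercive on the set $\{\min_xc_x=0\}$. So it attains its minimum. Its partial derivatives equal
$1-|C_x|$, hence all cells have volume one at a minimum point.

Set $\Phi_E(y)=\max_{p\in r_EW}(p\cdot y-\Psi(p))$. For $y=x\in E$ the maximum is attained at every
$p\in C_x$, so $C_x\subset\partial\Phi_E(x)$. Any subgradient $p$ at a site $x$ satisfies
$$
\Phi_E(x)-\Phi_E(x-e_i)\le p_i\le\Phi_E(x+e_i)-\Phi_E(x),
$$
which is (2.6). Thus $C_x$ lies in a box with sides $\Delta_i\Phi_E(x)$, and the last assertion follows.
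\end{proof}

{\bf Remark 2.1}. Lemma 2.3 is classical. For the partition see \cite{AHA}. The comparison of a
subdifferential with a box underlies the discrete Aleksandrov estimates \cite{La}, \cite{KT} and the lattice
isoperimetric inequality \cite{H}.\medskip

Denote by $\cal C$ the class of $\rho$-Lipschitz functions $\varphi$ on $\mathbb R^d$ with
$D^2\varphi\ge-I$. For such functions $1\le\Delta_i\varphi+2\le4\rho$. Therefore the quantity
$$
S=\sup_{\varphi\in{\cal C}}\ \sum_x\ell(x)\sum_i\big(\Delta_i\varphi(x)+2\big)
$$
is finite.\medskip

{\bf Lemma 2.4}. {\it Every $\varphi\in\cal C$ satisfies
$$
\Big|\sum_xM\cdot\nabla\varphi\Big|\le N\lambda^2\sqrt{SV}\eqno(2.8)
$$
with $V=n$. If $\varphi$ vanishes outside a union of $J$ balls of radius $t\ge\rho$, then (2.8) also holds
with $V=Jt^d$.}
\begin{proof}
{\bf 1}. Let $\mu$ be the distributional Laplacian of the convex function $\psi=\varphi+|x|^2$. The definition
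of $\cal C$ and the divergence theorem give
$$
N^{-1}u^d\le\mu({\cal B}_u(x))\le N(\rho u^{d-1}+u^d),\qquad u>0.\eqno(2.9)
$$
We claim that for $u\ge1$ and sites $y,y'\in{\cal B}_u(x)$,
$$
|\nabla\varphi(y)-\nabla\varphi(y')|\le Nu^{1-d}\mu({\cal B}_{4u}(x)).\eqno(2.10)
$$
Subtract from $\psi$ a supporting affine function at $x$, and call the result $\widetilde\psi\ge0$. Its mean
over a sphere centered at $x$ is a convex function of the radius which vanishes at zero. So the mean at radius
$4u$ is at most $4u$ times its left derivative, that is, at most $Nu^{2-d}\mu({\cal B}_{4u}(x))$. By
subharmonicity, a bound of the same form holds for $\widetilde\psi$ in ${\cal B}_{3u}(x)$. By convexity, the
Lipschitz constant of $\widetilde\psi$ in ${\cal B}_{2u}(x)$ is then bounded by the right-hand side of (2.10).
The term $|x|^2$ contributes at most $4u$, which is admissible by (2.9).\medskip

{\bf 2}. Consider the dyadic cubes $Q=x_Q+[0,s)^d$, $x_Q\in s\mathbb Z^d$, with sides $s=1,2,4,\dots,s_0$, where
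$\rho/2<s_0\le\rho$. Let $\widehat Q$ be the parent of $Q$. Put
$$
g_Q=\nabla\varphi(x_Q)-\nabla\varphi(x_{\widehat Q})\quad\mbox{if}\quad s<s_0;\qquad
g_Q=\nabla\varphi(x_Q)\quad\mbox{if}\quad s=s_0,
$$
and $\theta_Q=s^{-d}\mu({\cal B}_{4ds}(x_Q))$. At every site $\nabla\varphi(x)=\sum_{Q\ni x}g_Q$. Also
$|g_Q|\le Ns\theta_Q$, by (2.10) for $s<s_0$ and by (2.9) for $s=s_0$. So (2.2) and the Cauchy inequality give
$$
\Big|\sum_xM\cdot\nabla\varphi\Big|=\Big|\sum_QM(Q)\cdot g_Q\Big|
\le N\lambda\sum_s\Big(\sum_{Q\in{\cal Q}_s}\ell(Q)\theta_Q\Big)^{\frac12}
\Big(\sum_{Q\in{\cal Q}_s}s^2\theta_Q\Big)^{\frac12}.\eqno(2.11)
$$
Here ${\cal Q}_s$ consists of the cubes of side $s$ which meet $A$ and have $g_Q\ne0$. There are at most
$\lambda$ values of $s$.\medskip

{\bf 3}. Let $\varphi_s(x)$ be the mean of $\varphi$ over ${\cal B}_{6ds}(x)$. Then $\varphi_s\in\cal C$. We
use the formula $\Delta_if(x)=\int_{-1}^1(1-|u|)D_iD_if(x+ue_i)\,du$ and the positivity of the measures
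$D_iD_i\psi$. For $x\in Q$ they yield
$$
\sum_i\big(\Delta_i\varphi_s(x)+2\big)\ge\frac{\mu({\cal B}_{6ds-1}(x))}{|{\cal B}_{6ds}|}\ge\frac{\theta_Q}N.
$$
Hence the first inner sum in (2.11) does not exceed $NS$.\medskip

{\bf 4}. The set $A$ is connected, so it is covered by a lattice path of length at most $2R$. Cutting this path
into pieces of length $s$, we get $\#{\cal Q}_s\le N(R/s+1)$. By (2.9), $s^2\theta_Q\le N\rho s$. So the second
inner sum does not exceed $N\rho(R+\rho)\le Nn$.

Now let $\varphi$ vanish outside $J$ balls of radius $t\ge\rho$. The balls ${\cal B}_{4ds}(x_Q)$,
$Q\in{\cal Q}_s$, have bounded overlap and lie in the union of $J$ balls of radius $Nt$. By (2.9), the second
inner sum is then at most $Ns^{2-d}Jt^d\le NJt^d$.
\end{proof}

{\bf Lemma 2.5}. {\it We have $S\le N\lambda^4n$.}
\begin{proof}
Let $\varphi\in\cal C$. Since $|X_n|\le R$, relations (2.1), (2.4) and (2.8) give
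$$
\frac12\sum_{x,i}\ell_i(\Delta_i\varphi+2)=n+\varphi(X_n)-\varphi(0)-\sum_x(B+M)\cdot\nabla\varphi
\le N\lambda^3n+N\lambda^2\sqrt{Sn}.
$$
By the first inequality in (2.5) we may replace $\ell_i$ by $\ell$ on the left, at the cost of a constant
factor and a term $N\lambda^3\rho R\le N\lambda^3n$. Taking the supremum over $\varphi$ we obtain
$S\le N\lambda^3n+N\lambda^2\sqrt{Sn}$. Since $S$ is finite, the assertion follows.
\end{proof}

{\bf Remark 2.2}. A first-order term is absorbed in a similar way, by applying the estimate to an auxiliary
function, in the theory of parabolic equations with unbounded drift; see \cite{Kr} and
\cite[Theorem 3.1]{Na}.\medskip

Tile $\mathbb R^d$ by half-open cubes of side $\rho$, called {\it blocks}. A finite set
$E\subset\mathbb Z^d$ is {\it $\delta$-sparse} if each block contains at most $(\delta\rho)^d$ of its
points.\medskip

{\bf Lemma 2.6}. {\it There is a constant $N_1\ge1$ with the following property. For every $\delta$-sparse set
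$E$ there is a function $\varphi$ such that
$$
\frac\varphi{N_1\delta}\in{\cal C},\qquad\prod_i(\Delta_i\varphi+N_1\delta)\ge1\quad\mbox{on}\quad E.
\eqno(2.12)
$$
Consequently, $\ell(E)\le N\delta\lambda^4n$.}
\begin{proof}
For each block $Q_j$ meeting $E$, let $\Phi_j$ be the function $\Phi_{E\cap Q_j}$ minus its value at the center
of $Q_j$. On the tripled block, $|D\Phi_j|\le N\delta\rho$ and $|\Phi_j|\le N\delta\rho^2$. Take a smooth
cutoff $0\le\chi_j\le1$ equal to one on the doubled block and supported in the tripled one, with
$|D\chi_j|\le N/\rho$ and $|D^2\chi_j|\le N/\rho^2$. Then $\chi_j\Phi_j$ is $N\delta\rho$-Lipschitz, and
$D^2(\chi_j\Phi_j)\ge-N\delta I$.

The supports have bounded overlap. So, for a suitable $N_1$, the sum $\varphi=\sum_j\chi_j\Phi_j$ and all its
subsums belong to $N_1\delta\,\cal C$. On $E\cap Q_j$ this gives
$\Delta_i\varphi+N_1\delta\ge\Delta_i\Phi_j$, and (2.12) follows from Lemma 2.3.

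Finally, insert $\varphi/(N_1\delta)$ in the definition of $S$. The inequality between the arithmetic and
geometric means gives $d\,\ell(E)/(N_1\delta)\le S$, and we apply Lemma 2.5.
\end{proof}

\section{Bounded excitation. Final estimates}

The estimates of Section 2 lose powers of $\lambda$. They are still enough to remove both the stochastic term
and the boundary term from (2.1). We continue to assume (2.4).\medskip

{\bf Key Lemma}. {\it Fix $L\ge1$, and let $\Phi\in L\,\cal C$. There is a weight
$w:\mathbb Z^d\to[0,1]$ such that}
$$
\sum_x(1-w)\ell\le\frac{Nn}\lambda,\qquad
\sum_{x,i}w\,|\Delta_i\Phi|\le\frac{Nn}{\lambda^{10}},\qquad
\Big|\sum_xw\,{\cal L}\Phi\Big|\le\frac{Nn}\lambda.\eqno(3.1)
$$
\begin{proof}
{\bf Step 1}. Let $H$ be the union of the blocks containing more than $(\lambda^{-5}\rho)^d$ points of $A$, and
let $J$ be their number. Then $J\le N_0\lambda^{5d}$. The set $A\setminus H$ is $\lambda^{-5}$-sparse, so
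$\ell(A\setminus H)\le Nn/\lambda$ by Lemma 2.6. In particular, $H$ is nonempty.

Put $t=\lambda^{5d+5}\rho$. By the choice of $\lambda$,
$$
Jt^d\le N\lambda^{5d^2+10d}\rho^d=N\lambda^{-10}n.\eqno(3.2)
$$
Choose a smooth function $0\le\chi\le1$ equal to one on $H$ and vanishing outside the $t$-neighbourhood of $H$,
with $|D\chi|\le N/t$ and $|D^2\chi|\le N/t^2$. Its support is covered by $J$ balls of radius $2t$.

The set $\Phi(H)$ is a union of $J$ intervals of length at most $N\rho^2$. Define
$$
G(u)=\int_{-\infty}^u\Big(1-\frac{{\rm dist}(v,\Phi(H))}{\lambda\rho^2}\Big)_+dv.
$$
Then $0\le G'\le1$, $|G''|\le(\lambda\rho^2)^{-1}$, and
$$
0\le G\le N\lambda^{5d+1}\rho^2=N\lambda^{-4}\rho t.\eqno(3.3)
$$
We set
$$
\varphi=\chi\,G(\Phi),\qquad w=\chi\,G'(\Phi).
$$

{\bf Step 2}. Since $w=1$ on $H$, the first inequality in (3.1) holds. Next,
$|\Delta_i\Phi|\le\Delta_i\Phi+2L$, and the sum of $\Delta_i\Phi$ over a lattice segment parallel to $e_i$
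telescopes to at most $2L\rho$. So the sum of $|\Delta_i\Phi|$ over a cube of side $4t$ is at most $Nt^d$.
Together with (3.2) this proves the second inequality.\medskip

{\bf Step 3}. For $e=\pm e_i$, Taylor's formula for $G$ and $\chi$ gives
$$
\varphi(x+e)-\varphi(x)=w(x)\big(\Phi(x+e)-\Phi(x)\big)+G(\Phi(x))\,D\chi(x)\cdot e+O(\lambda^{-1}).
$$
Indeed, the remainder is at most $N(\rho^2\sup|G''|+\rho/t+t^{-2}\sup G)$. Therefore, by (3.3),
$$
|\Delta_i\varphi-w\Delta_i\Phi|\le N\lambda^{-1},\qquad|\nabla\varphi-w\nabla\Phi|\le N\lambda^{-4}\rho.
$$
Since $\sum_{x,i}\ell_i=n$ and $\sum_x|B|\le\lambda^3R$, we obtain
$$
\sum_x|{\cal L}\varphi-w\,{\cal L}\Phi|\le Nn/\lambda.\eqno(3.4)
$$

{\bf Step 4}. The function $\varphi$ is $N\rho$-Lipschitz. For smooth $\Phi$ we have
$$
D^2\varphi=\chi G'D^2\Phi+\chi G''D\Phi\otimes D\Phi+G'(D\chi\otimes D\Phi+D\Phi\otimes D\chi)+G\,D^2\chi
\ge-NI,
$$
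and the lower bound extends to all $\Phi\in L\,\cal C$ by mollification. Thus $\varphi\in N\cal C$.
Lemmata 2.4, 2.5 and (3.2) give
$$
\Big|\sum_xM\cdot\nabla\varphi\Big|\le N\lambda^2\sqrt{\lambda^4n\cdot\lambda^{-10}n}=Nn/\lambda.
$$
By (3.3), also $|\varphi|\le N\rho^3/\lambda\le Nn/\lambda$. Now (2.1) shows that
$|\sum_x{\cal L}\varphi|\le Nn/\lambda$, and (3.4) yields the third inequality in (3.1).
\end{proof}

{\bf Corollary 3.1}. {\it Let $\Phi\in L\,\cal C$, $E\subset A$ and $\eta\ge0$. Suppose that
$\Delta_i\Phi+\eta\ge0$ on $\mathbb Z^d$ for all $i$, and $\prod_i(\Delta_i\Phi+\eta)\ge1$ on $E$. Let vectors
$p_x$, $x\in A$, satisfy $|p_x-\nabla\Phi(x)|\le\sum_i|\Delta_i\Phi(x)|$. Then}
$$
\frac{d\sigma}2\,\ell(E)\le\sum_{x\in A}\big(-B(x)\cdot p_x\big)_++\frac{\eta n}2+\frac{Nn}\lambda.\eqno(3.5)
$$
\begin{proof}
The expression $\frac12\sum_i\ell_i(\Delta_i\Phi+\eta)$ is non-negative everywhere and is at least
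$\frac d2(\prod_i\ell_i)^{\frac1d}$ on $E$. Multiply it by $w$ and sum over $x$. By (2.5), the first inequality
in (3.1) and the bound $\lambda^4R\le Nn/\lambda$, the sum is at least $\frac{d\sigma}2\ell(E)-Nn/\lambda$.
By the third inequality in (3.1), it is at most
$$
-\sum_xwB\cdot\nabla\Phi+\frac{\eta n}2+\frac{Nn}\lambda.
$$
By the second one, replacing $\nabla\Phi(x)$ by $p_x$ changes this by at most $Nn\lambda^{-7}$. It remains to
use $0\le w\le1$.
\end{proof}

Whenever we apply Corollary 3.1 to $\Phi=\Phi_E$, we take for $p_x$ the barycenter of $C_x$ if $x\in E$, and
any subgradient otherwise. This is allowed by (2.6). We also introduce the convex function
$$
{\cal I}(V)=\frac d{d+1}\,|W|^{-\frac1d}\,V^{1+\frac1d}.
$$
Since $h$ is positively homogeneous, (1.3) gives
$$
{\cal I}(|rW|)=\int_{rW}h\,dp,\qquad{\cal I}'(|rW|)=r,\qquad{\cal I}(|r_nW|)=\frac{d\sigma n}2.\eqno(3.6)
$$

{\bf Theorem 3.1}. {\it There are $N$ and $n_0$, depending only on $d$, $\sigma$, $K$ and $m$, such that every
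walk with bounded excitation satisfies
$$
{\bf P}\Big(R_n\ge(1-Nn^{-\varepsilon})\,|W|\,r_n^d\Big)\ge1-\exp(-n^\varepsilon),\qquad n\ge n_0.
$$
In particular, almost surely}
$$
\liminf_{n\to\infty}\frac{R_n}{n^{\frac d{d+1}}}\ge
|W|^{\frac1{d+1}}\Big(\frac{(d+1)\sigma}2\Big)^{\frac d{d+1}}.\eqno(3.7)
$$
\begin{proof}
Suppose that $\Omega_n$ occurs. If $R\ge|r_nW|$ there is nothing to prove. Otherwise (2.4) holds, and
$\Phi_A\in N\cal C$. Corollary 3.1 with $E=A$, $\eta=0$ and Jensen's inequality give
$$
\frac{d\sigma n}2\le\sum_{x\in A}\ \int_{C_x}\big(-B(x)\cdot p\big)_+dp+\frac{Nn}\lambda.\eqno(3.8)
$$
By (1.2) the integrand does not exceed $h(p)$. Since the cells tile $r_AW$, (3.6) yields
${\cal I}(R)\ge(1-N/\lambda)\,{\cal I}(|r_nW|)$. This proves the first assertion. The second one follows by the
Borel--Cantelli lemma.
\end{proof}

{\bf Remark 3.1}. Condition (1.2) holds automatically for $K=K_m:=\{v\,|\,\sum_i|v_i|\le m\}$. In this case
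$W=[-\frac1m,\frac1m]^d$, and for $\sigma=\frac1d$ the right-hand side of (3.7) equals
$(\frac{d+1}{dm})^{\frac d{d+1}}$. This is the example from the Introduction.\medskip

{\bf Remark 3.2}. Mass transport onto the extremal body, combined with the inequality between the arithmetic
and geometric means, is a well-known way to obtain sharp constants. It goes back to M. Gromov's proof of the
isoperimetric inequality. See \cite{CNV} for Sobolev inequalities and \cite{Se} for positive matrix fields.

\section{Sharpness of Theorem 3.1}

In this Section $\sigma=\frac1d$, so that ${\cal I}(|r_nW|)=\frac n2$. By Remark 3.1 we may assume that
$K\subset K_m$.

For each site $x$ choose $v(x)\in K$ with $-v(x)\cdot x=h(x)$. Every vector in $K_1$ is the mean of a
nearest-neighbour step. We call a walk {\it central} if its first $m$ steps from $x$ have drift $v(x)/m$ and
all its other steps are regular. Such a walk has bounded excitation.\medskip

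{\bf Theorem 4.1}. {\it For a central walk, almost surely
$$
\#\big(A_n\,\triangle\,(r_nW\cap\mathbb Z^d)\big)=o(r_n^d).
$$
Thus the constant in (3.7) is attained.}
\begin{proof}
Put $\gamma(x)=\min\{\ell(x)/m,1\}$. Then $B=\gamma v$, and $\gamma\ge\frac1m$ on $A$.\medskip

{\bf 1}. Define a radial function $\varphi\ge0$ by $\varphi(0)=0$ and $D\varphi(x)=x\min\{1,a\rho/|x|\}$.
The constant $a$ is fixed so large that
$$
-v(x)\cdot D\varphi(x)\ge h_n(x):=\min\{h(x),2r_n\}.
$$
Since $0\le D^2\varphi\le I$, we have $\Delta_i\varphi\le1$ and $|\nabla\varphi-D\varphi|\le N$.

This $\varphi$ is deterministic. So Azuma's inequality and the Borel--Cantelli lemma show that, almost surely,
$|\sum_xM\cdot\nabla\varphi|\le\lambda\rho\sqrt n=o(n)$ for large $n$. Now (2.1) gives
$\sum_x\gamma\,(h_n-N)\le\frac n2+o(n)$. Each point of $A\setminus r_nW$ contributes at least $(r_n-N)/m$ to
this sum. Hence $R\le N\rho^d$, and consequently
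$$
\sum_x\gamma h_n\le\frac n2+o(n).\eqno(4.1)
$$

{\bf 2}. We now know that (2.4) holds for all large $n$. Let $E=\{x\,|\,\gamma(x)=1\}$ and $V=\sum_x\gamma$.
Then $\ell(E)\ge n-mR=n-o(n)$. For $x\notin E$ we have $-B(x)\cdot p_x\le\gamma(x)r_E$. Corollary 3.1 for
$\Phi_E$, together with (3.6) and the convexity of $\cal I$, gives
$$
\frac n2-o(n)\le{\cal I}(\#E)+r_E(V-\#E)\le{\cal I}(V).
$$
Thus $V\ge(1-o(1))|r_nW|$.\medskip

{\bf 3}. Subtracting $r_nV$ from (4.1) and using (3.6), we obtain
$$
\sum_x\gamma\,(h_n-r_n)\le\int_{r_nW}(h-r_n)\,dp+o(n)=\sum_{x\in r_nW}(h_n-r_n)+o(n).
$$
This means that $\sum_x|\gamma-{\bf1}_{r_nW}|\cdot|h_n-r_n|=o(n)$. Fix $0<\delta<1$. The shell
$\{|h-r_n|\le\delta r_n\}$ contains at most $N\delta r_n^d$ sites for large $n$. Every other point of the
symmetric difference contributes at least $\delta r_n/m$ to the last sum, so there are $o(r_n^d)$ such points.
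Letting $\delta\to0$ completes the proof.
\end{proof}

{\bf Remark 4.1}. Shape theorems for central excitation at the first visit are due to \cite{Ng}, \cite{Si},
\cite{BNPS}. Theorem 4.1 is included to establish sharpness for all $K$ and $m$. The next theorem is its
converse, and it applies to an arbitrary rule of excitation.\medskip

{\bf Theorem 4.2}. {\it Every walk with bounded excitation and $\sigma=\frac1d$ almost surely has the following
property. If $R_n/|r_nW|\to1$ along some sequence of times, then there are $z_n\in\mathbb R^d$ such that along
this sequence}
$$
\#\big(A_n\,\triangle\,((z_n+r_nW)\cap\mathbb Z^d)\big)=o(r_n^d).
$$
\begin{proof}
Fix a trajectory for which $\Omega_n$ occurs for all large $n$. Then (2.4) holds along the given sequence. It
suffices to show that every subsequence has a further subsequence along which the assertion holds. So we pass
to subsequences without comment.\medskip

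{\bf 1}. Let $E\subset A$ be $\delta$-sparse, $\delta\le1$. Apply Corollary 3.1 to the function $\varphi$ from
Lemma 2.6, with $\eta=N_1\delta$ and $p_x=\nabla\varphi(x)$. Since now $|B|\le m$, we get
$$
\ell(E)\le N\delta n+o(n).\eqno(4.3)
$$

{\bf 2}. We show by concentration-compactness \cite{Li} that the range does not split. We may assume that for
each $T\in\mathbb N$ the limit
$$
\alpha(T)=\lim_n\frac1R\max_{z\in\mathbb Z^d}\#\big(A\cap{\cal B}_{T\rho}(z)\big)
$$
exists. Put $\alpha=\sup_T\alpha(T)$. If $\alpha=0$, then $A$ is eventually $\delta$-sparse for every
$\delta>0$, which contradicts (4.3).

Suppose that $0<\alpha<1$. For small $\delta>0$ choose $T\ge1/\delta$ with $\alpha(T)>\alpha-\delta$, and let
$z$ be a maximizing center for this $T$. Set
$$
E_1=A\cap{\cal B}_{T\rho}(z),\qquad E_2=A\setminus{\cal B}_{4T\rho}(z),\qquad E_0=A\setminus(E_1\cup E_2).
$$
For large $n$ we have $\#E_0\le\delta R$. So $\ell(E_0)\le N\delta^{\frac1d}n+o(n)$ by (4.3).

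Normalize $\Phi_{E_1}$ and $\Phi_{E_2}$ to vanish at $z$. Take a cutoff $0\le\chi\le1$ equal to one in
${\cal B}_{2T\rho}(z)$ and to zero outside ${\cal B}_{3T\rho}(z)$, with $|D^j\chi|\le N(T\rho)^{-j}$, $j=1,2$.
The function $\Phi=\chi\Phi_{E_1}+(1-\chi)\Phi_{E_2}$ is $N\rho$-Lipschitz and satisfies
$D^2\Phi\ge-\frac NTI$, with $N$ independent of $T$. It coincides with $\Phi_{E_j}$ at the points of $E_j$ and
at their neighbours.

We apply Corollary 3.1 with $E=E_1\cup E_2$ and $\eta=N/T$. For $p_x$ we take the barycenters of the cells on
$E$ and $\nabla\Phi(x)$ on $E_0$. This gives
$$
\frac n2\le{\cal I}(\#E_1)+{\cal I}(\#E_2)+N\delta^{\frac1d}n+o(n).
$$
Divide by ${\cal I}(R)=(1+o(1))\frac n2$, let $n\to\infty$ and then $\delta\to0$. We arrive at
$1\le\alpha^{1+\frac1d}+(1-\alpha)^{1+\frac1d}$, which is false.

Thus $\alpha=1$. Fix $T_0$ with $\alpha(T_0)>\frac12$, and let $z=z(n)$ be a maximizing center for $T_0$. Any
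two balls containing more than half of $A$ intersect. Hence, with $r=r_A$, the measures
$$
\nu_n=r^{-d}\sum_{x\in A}\delta_{(x-z)/r}
$$
form a tight family. The projection of the connected set $A$ to a coordinate axis is an interval of integers.
Its length is at most $2T\rho+\#(A\setminus{\cal B}_{T\rho}(z))$ for every $T$. Since $d\ge2$, tightness gives
$$
|X_n|=o(\rho^d).\eqno(4.4)
$$

{\bf 3}. Let $C_x$ be the cells corresponding to $E=A$. Define two maps a.e. on $W$ by
$$
Y_n(p)=\frac{x-z}r,\qquad\beta_n(p)=-B(x)\qquad\mbox{if}\quad rp\in C_x.
$$
We have $\beta_n\in-K$, so $\beta_n\cdot p\le h(p)$. On the other hand, (3.8) gives
$\int_W(\beta_n\cdot p)_+dp\ge\int_Wh\,dp-o(1)$. So we may assume that $\beta_n\cdot p\to h(p)$ a.e. At a point
of differentiability of $h$, the vector $Dh(p)$ is the unique maximizer of $\beta\cdot p$ over $\beta\in-K$.
Therefore $\beta_n\to Dh$ a.e. in $W$.

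By (2.7), $Y_n$ is the gradient of a convex function. It maps the Lebesgue measure on $W$ to $\nu_n$. By
monotonicity, $|Y_n(p')|\ge\frac12|Y_n(p)|$ whenever the angle between $p'-p$ and $Y_n(p)$ is at most
$\frac\pi3$. So tightness of $\nu_n$ implies that the $Y_n$ are uniformly bounded on compact subsets of the
interior of $W$. We may therefore assume that $Y_n\to Y=DU$ a.e., where $U$ is convex in the interior of $W$.

The measures $\nu_n$ converge weakly to the image $\nu$ of the Lebesgue measure on $W$ under $Y$. Since
$A\subset\mathbb Z^d$, the measure $\nu$ has density at most one. Hence, for every compact set $F$ in the
interior of $W$,
$$
|F|\le\nu(\partial U(F))\le|\partial U(F)|.
$$
By Aleksandrov's theorem (see \cite[Section 4]{Mc}), the map $\partial U$ is differentiable a.e. Its derivative
$U''$ is the density of the absolutely continuous part of the non-negative measure $D^2U$. Taking for $F$ small
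balls, we obtain $\det U''\ge1$ a.e. Consequently,
$$
\sum_iD_iD_iU\ge d\qquad\mbox{in the sense of measures}.\eqno(4.5)
$$

{\bf 4}. Fix $T>0$ and let $\tau(u)=\max\{-T,\min\{u,T\}\}$. Define $\varphi$ by $\varphi(z)=0$ and
$$
D_i\varphi(x)=r\,\tau\Big(\frac{x_i-z_i}r\Big).
$$
Then $\Delta_i\varphi\le1$ and $|\nabla\varphi-D\varphi|\le N$. By (4.4), $\varphi(X_n)-\varphi(0)=o(n)$.

The difference $\nabla_i\varphi$ is a monotone function of $x_i$ alone, bounded by $Tr$. Summation by parts and
(2.2) for half-spaces and for the whole space give
$|\sum_xM\cdot\nabla\varphi|\le NT\rho\lambda\sqrt n=o(n)$. So (2.1) implies
$-\sum_xB\cdot D\varphi\le\frac n2+o(n)$. We divide by $r^{d+1}$ and pass to the limit by dominated
convergence:
$$
\sum_i\int_WD_ih\cdot\tau(Y^i)\,dp\le\int_Wh\,dp=d\int_W(1-h)\,dp.
$$
On almost every line parallel to $e_i$, the function $\tau(Y^i)$ is bounded and non-decreasing, while $1-h$
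vanishes on $\partial W$. Integrate by parts along these lines and let $T\to\infty$. Monotone convergence gives
$$
\int_W(1-h)\sum_iD_iD_iU\le d\int_W(1-h)\,dp.
$$
Since $1-h>0$ inside $W$, equality holds in (4.5). Then $U$ is smooth, and its Hessian has trace $d$ and
determinant at least one. Therefore $D^2U=I$, that is, $Y(p)=p+y$ for some $y\in\mathbb R^d$.

Thus $\nu$ is the Lebesgue measure on $y+W$. By weak convergence, $z+r_n(y+W)$ contains $(1-o(1))R$ points of
$A$. The total number of sites in this set is $(1+o(1))R$, so the assertion holds with $z_n=z+r_ny$.
\end{proof}

\section{The case of reinforced walks}

For a reinforced walk the number of excited steps from a site is not bounded. Condition (2.4) leaves enough
room for this case. Let again $0<\sigma\le\frac1d$, and fix $\varkappa>0$ and $m\in\mathbb N$.\medskip

{\bf Theorem 5.1}. {\it Suppose that at every step each of the $2d$ neighbours is chosen with conditional
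probability at least $\varkappa$. Suppose also that a step from $x$ is regular whenever each oriented edge
leaving $x$ has already been used at least $m$ times. Then almost surely}
$$
\liminf_{n\to\infty}\frac{R_n}{n^{\frac d{d+1}}}\ge\Big(\frac{\sigma\varkappa}{2m}\Big)^{\frac d{d+1}}.
$$
\begin{proof}
Call a step from $x$ {\it early} if some oriented edge leaving $x$ has been used fewer than $m$ times. All
excited steps are early. An early step uses such an edge with conditional probability at least $\varkappa$, and
this can happen at most $2dm$ times at each site.

Let $e(Q)$ be the number of early steps from a set $Q$ before time $n$. We apply (2.3) with $s=\lambda$ and the
Borel--Cantelli lemma. Almost surely, for all large $n$,
$$
\varkappa\,e(Q)\le2dm\,\#(A\cap Q)+\lambda\sqrt{e(Q)}
$$
whenever $Q$ is a single site or the whole lattice. Hence $e(\{x\})\le\lambda^3$ for all $x$, and
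$\varkappa\,e(\mathbb Z^d)\le2dmR+\lambda\sqrt n$.

Only the times with $R\le\rho^d$ need to be considered, and for them (2.4) eventually holds. Inequality (3.8)
was derived without (1.2), so we may use it with $W=[-1,1]^d$. Then $|p_i|\le\frac12R^{\frac1d}$ on every cell,
while $\sum_i|B^i(x)|\le e(\{x\})$. Since $\lambda\rho\sqrt n=o(n)$, we get
$$
\frac{d\sigma n}2\le\frac12R^{\frac1d}\,e(\mathbb Z^d)+o(n)\le\frac{dm}\varkappa\,R^{1+\frac1d}+o(n),
$$
and the assertion follows.
\end{proof}

{\bf Remark 5.1}. Theorem 5.1 covers walks reinforced on edges, oriented edges or vertices by any positive
sequence of weights which is eventually constant, monotone or not. For the once-reinforced walk with weight
$\beta\ge1$ it gives $R_n\ge(1-o(1))(n/(4d^2\beta))^{\frac d{d+1}}$. In this particular case a bound of the
same order in $n$ and $\beta$ is due to \cite{BP}. We do not claim that the constant in Theorem 5.1 is sharp,
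and our method does not give the conjectured matching upper bound for the once-reinforced walk with large
$\beta$.

\begin{thebibliography}{MPRV}

\bibitem[Al]{Al}
A.D.~Aleksandrov, {\em Uniqueness conditions and bounds for the solution of the Dirichlet problem},
Vestnik Leningrad. Univ. {\bf 18} (1963), N3, 5--29 (Russian); English transl.: AMS Transl. (2) {\bf 68}
(1968), 89--119.

\bibitem[AHA]{AHA}
F.~Aurenhammer, F.~Hoffmann, B.~Aronov, {\em Minkowski-type theorems and least-squares clustering},
Algorithmica {\bf 20} (1998), 61--76.

\bibitem[BW]{BW}
I.~Benjamini, D.B.~Wilson, {\em Excited random walk}, Electron. Comm. Probab. {\bf 8} (2003), 86--92.

\bibitem[BNPS]{BNPS}
A.~Bou-Rabee, T.-M.~Nguyen, Y.~Peres, A.~Singh, {\em Limit shapes for centrally excited walks},
arXiv:2610.10162 (2026).

\bibitem[BP]{BP}
A.~Bou-Rabee, Y.~Peres, {\em Once-reinforced random walk on $\mathbb Z^d$ has range exponent at least
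$d/(d+1)$}, arXiv:2610.00090 (2026).

\bibitem[CNV]{CNV}
D.~Cordero-Erausquin, B.~Nazaret, C.~Villani, {\em A mass-transportation approach to sharp Sobolev and
Gagliardo--Nirenberg inequalities}, Adv. Math. {\bf 182} (2004), 307--332.

\bibitem[D]{D}
B.~Davis, {\em Reinforced random walk}, Probab. Theory Related Fields {\bf 84} (1990), 203--229.

\bibitem[FLP]{FLP}
L.~Florescu, L.~Levine, Y.~Peres, {\em The range of a rotor walk}, Amer. Math. Monthly {\bf 123} (2016),
627--642.

\bibitem[H]{H}
N.~Hamamuki, {\em A discrete isoperimetric inequality on lattices}, Discrete Comput. Geom. {\bf 52} (2014),
221--239.

\bibitem[KZ]{KZ}
E.~Kosygina, M.P.W.~Zerner, {\em Excited random walks: results, methods, open problems},
Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 8} (2013), 105--157.

\bibitem[Ko]{Ko}
G.~Kozma, problem posed in: {\em Non-classical interacting random walks}, Oberwolfach Rep. {\bf 4} (2007), N2.

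\bibitem[Kr]{Kr}
N.V.~Krylov, {\em On estimates of the maximum of a solution of a parabolic equation and estimates of the
distribution of a semimartingale}, Mat. Sb. {\bf 130(172)} (1986), N2(6), 207--221 (Russian);
English transl.: Math. USSR -- Sbornik {\bf 58} (1987), N1, 207--221.

\bibitem[KT]{KT}
H.-J.~Kuo, N.S.~Trudinger, {\em Linear elliptic difference inequalities with random coefficients},
Math. Comp. {\bf 55} (1990), 37--53.

\bibitem[La]{La}
G.F.~Lawler, {\em Weak convergence of a random walk in a random environment}, Comm. Math. Phys. {\bf 87}
(1982), 81--87.

\bibitem[Li]{Li}
P.-L.~Lions, {\em The concentration-compactness principle in the calculus of variations. The locally compact
case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 109--145.

\bibitem[Mc]{Mc}
R.J.~McCann, {\em A convexity principle for interacting gases}, Adv. Math. {\bf 128} (1997), 153--179.

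\bibitem[MPRV]{MPRV}
M.~Menshikov, S.~Popov, A.F.~Ram\'\i rez, M.~Vachkovskaia, {\em On a general many-dimensional excited random
walk}, Ann. Probab. {\bf 40} (2012), 2106--2130.

\bibitem[Na]{Na}
A.I.~Nazarov, {\em On the maximum principle for parabolic equations with unbounded coefficients},
arXiv preprint (2015).

\bibitem[Ng]{Ng}
T.-M.~Nguyen, {\em Shape theorem for excited random walks on the integer lattice}, arXiv:2610.07724 (2026).

\bibitem[Se]{Se}
D.~Serre, {\em Divergence-free positive symmetric tensors and fluid dynamics},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 35} (2018), 1209--1234.

\bibitem[Si]{Si}
A.~Singh, {\em A shape theorem for a radially excited random walk in dimensions $d\ge2$},
arXiv:2610.12138 (2026).

\end{thebibliography}
\end{document}
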